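\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Q}{\mathbb{Q}}

\title{An elementary proof of the factorization\\ of the Ising model form factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assis, Maillard and McCoy expressed the diagonal Ising form factors
$f^{(2)}_{N,N}(t)$ and $f^{(3)}_{N,N}(t)$, for all $N$, as polynomials in two
hypergeometric functions with explicit palindromic coefficients. We show that
these factorizations are the binomial expansions of $(G-P)^2$ and $(G-P)^3$,
where $G$ is the generating function of the one-particle form factors and $P$
is its tail. The palindromic property is a count of weights, and the same two
expansions give the explicit coefficients. No differential equation in $t$ and
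no computer algebra is needed. In a separate section we use the same splitting
to prove the palindromic factorization conjectured for every $f^{(n)}_{N,N}(t)$.
\end{abstract}

\noindent{\bf AMS Classification scheme numbers}: 82B20, 33C05, 47B35

\section{Introduction}

The form factor expansion of the two-dimensional Ising correlations goes back
to Wu \cite{wu} and to Wu, McCoy, Tracy and Barouch \cite{wmtb}. On the
diagonal it reads
\[
\langle\sigma_{0,0}\sigma_{N,N}\rangle=(1-t)^{1/4}\sum_n f^{(n)}_{N,N}(t),
\qquad t=\Bigl(\sinh\frac{2E^v}{k_BT}\,\sinh\frac{2E^h}{k_BT}\Bigr)^{\mp2},
\]
with $n$ even and the upper sign for $T<T_c$, and $n$ odd and the lower sign
for $T>T_c$. Here $0<t<1$, $f^{(0)}_{N,N}=1$, and $f^{(n)}_{N,N}$ is an
$n$-fold integral. The first of these is
\[
f^{(1)}_{N,N}=t^{N/2}\lambda_NF_N,\qquad
\lambda_N=\frac{(1/2)_N}{N!},\qquad
F_N={}_2F_1(\tfrac12,N+\tfrac12;N+1;t).
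\]
We write $\hat f^{(n)}$ for $f^{(n)}_{N,N}$ when $n$ is even and for
$t^{-N/2}f^{(n)}_{N,N}$ when $n$ is odd.

In 2007 Boukraa et al.\ \cite{holonomy} found by computer that many of these
integrals are polynomials in the complete elliptic integrals. Mangazeev and
Guttmann \cite{mg} generated such formulas from Painlev\'e VI, using a
conjectural identification of parameters. In 2011 Assis, Maillard and McCoy
\cite{amm} conjectured that for $N\ge1$
\begin{equation}\label{form}
\hat f^{(n)}=\sum_{q=n-2,\,n-4,\dots}\kappa_{n,q}\,\hat f^{(q)}
+\sum_{m=0}^nC^{(n)}_m(t)\,F_N^{n-m}F_{N+1}^m ,
\end{equation}
where the $\kappa_{n,q}$ do not depend on $t$ and the $C^{(n)}_m$ are
palindromic polynomials:
\begin{equation}\label{pal}
C^{(n)}_m\in t^m\Q[t],\qquad
C^{(n)}_m(t)=t^{\lfloor n/2\rfloor(2N+1)+m}\,C^{(n)}_m(1/t).
\end{equation}
Their main theorem is the case $n=2,3$, with explicit polynomials. They obtain
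it by deriving, decoupling and solving differential equations for the
$C^{(n)}_m$. For $n=3$ the decoupled equations have orders five and eight, and
they rest on an annihilating operator found by computer in \cite{holonomy}.

Here we derive the theorem directly from the integrals. The notation and the
full statement are in Sec.~\ref{summary}. In Secs.~\ref{two} and \ref{three} we
prove (\ref{form}) and (\ref{pal}) for $n=2$ and $n=3$. In Sec.~\ref{wronsk} we
compute the coefficients, which completes the proof. Sec.~\ref{all}, on which
nothing before it depends, proves (\ref{form}) and (\ref{pal}) for all $n$. We
conclude in Sec.~\ref{concl}.

\section{Formalism and statement of results}\label{summary}

On $(0,1)$ put
\[
d\mu(x)=\frac{dx}{\pi\sqrt{x(1-x)(1-tx)}},\qquad
d\nu(y)=(y^{-1}-1)(1-ty)\,d\mu(y).
\]
With $\Delta$ the Vandermonde product, the integrals of \cite{holonomy,lm}
which define the form factors are
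\begin{align}
\hat f^{(2n)}&=\frac{t^{n(N+n)}}{n!^2}\int
\frac{\Delta(x)^2\Delta(y)^2}{\prod_{i,j}(1-tx_iy_j)^2}
\prod_{i=1}^nx_i^{N+1}d\mu(x_i)\prod_{j=1}^ny_j^{N+1}d\nu(y_j),\label{even}\\
\hat f^{(2n+1)}&=\frac{t^{n(N+n+1)}}{n!\,(n+1)!}\int
\frac{\Delta(x)^2\Delta(y)^2}{\prod_{i,j}(1-tx_iy_j)^2}
\prod_{i=1}^{n+1}x_i^{N}d\mu(x_i)\prod_{j=1}^ny_j^{N+2}d\nu(y_j).\label{odd}
\end{align}
Throughout, $N\ge1$, $\beta_N=(2N+1)^2/(4N(N+1))$, and $[z^j]$ extracts the
coefficient of $z^j$.

\subsection{The generating function}

In the annulus $t<|z|<1$ let
\[
w=(1-z)(1-t/z),\qquad G=w^{-1/2}=\sum_{j\in\mathbb Z}g_jz^j,\qquad
h_j=-[z^{-j}]\,wG .
\]
Multiplying the two binomial series gives $g_{-j}=t^jg_j$, and
$g_j=\sum_i\lambda_i\lambda_{i+j}t^i=\lambda_jF_j$ for $j\ge0$. Hence
$h_j=t^j(g_{j-1}-(1+t)g_j+tg_{j+1})$, and Euler's integral for $F_j$ gives
\begin{equation}\label{moments}
g_j=\int x^j\,d\mu(x)\quad(j\ge0),\qquad h_j=\int(ty)^j\,d\nu(y)\quad(j\ge1).
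\end{equation}
The coefficient of $z^{-j}$ in $2z(wG)'=(t/z-z)G$ is
\begin{equation}\label{jh}
2j\,h_j=t^j(g_{j-1}-tg_{j+1}).
\end{equation}
Comparing the two expressions for $h_j$ gives the classical recursion
\begin{equation}\label{rec}
(2j-1)\,g_{j-1}=2j(1+t)\,g_j-(2j+1)\,t\,g_{j+1}\qquad(j\in\mathbb Z).
\end{equation}

\subsection{Forms and weights}\label{weights}

Let $X,Z$ be indeterminates, and let $r_j$ be the solution of (\ref{rec}) with
\begin{equation}\label{init}
r_N=\lambda_NX,\qquad t\,r_{N+1}=\frac{2N}{2N+1}\lambda_NZ .
\end{equation}
For $j\le N$, $r_j$ is a linear form in $X,Z$ over $\Q[t]$. Define
\begin{equation}\label{defs}
R=\sum_{j\le N}r_jz^j,\qquad \Psi_n=[z^{(n-2)N}]\,wR^n,\qquad
M=\tfrac12t^{N+1}r_Nr_{N+1}=\frac{N\lambda_N^2}{2N+1}\,t^NXZ .
\end{equation}
The powers of $z$ in $R$ are bounded above. So $\Psi_n$ is a \emph{finite} sum,
and it is a form of degree $n$ in $X,Z$ over $\Q[t]$.

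Say that $\Phi$ has \emph{weight} $d$ if $\Phi(t;X,Z)=t^d\,\Phi(1/t;X,Z/t)$.
Weights add under multiplication, and $X,\ Z,\ 1+t,\ t$ have weights
$0,1,1,2$. By (\ref{rec}) and descending induction, $r_j$ has weight $N-j$. If
we give $z$ weight $1$, then $R$ has weight $N$ and $w=(1+t)-z-t/z$ has weight
$1$. Therefore
\begin{equation}\label{wt}
\Psi_n\ \text{and}\ M\ \text{have weight}\ 2N+1 .
\end{equation}

In Secs.~\ref{two}, \ref{three} and \ref{all}, forms are evaluated at
\begin{equation}\label{spec}
X=F_N,\qquad Z=\beta_N\,t\,F_{N+1}.
\end{equation}
A form of degree $n$ and weight $d$ then becomes
$\sum_mC_m(t)F_N^{n-m}F_{N+1}^m$, with $C_m\in t^m\Q[t]$ and
$C_m(t)=t^{d+m}C_m(1/t)$. Thus (\ref{pal}) is a statement about weights.
Moreover (\ref{spec}) makes $r_j=g_j$, so that
\[
R=G-P,\qquad P=\sum_{j>N}g_jz^j .
\]

\subsection{Explicit results for $f^{(2)}_{N,N}(t)$ and $f^{(3)}_{N,N}(t)$}

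Let
\begin{equation}\label{U}
U_N=\sum_{i=0}^{N-1}a_i(N)\,t^i,\qquad
a_i(N)=\frac{(1/2)_i\,(1/2-N)_i}{(1-N)_i\;i!}
=\frac{N\lambda_N\lambda_i}{(N-i)\lambda_{N-i}} .
\end{equation}

\begin{theorem}[Assis, Maillard and McCoy]\label{main}
Let $N\ge1$ and $n\in\{2,3\}$.

{\rm(a)} Equations (\ref{form}) and (\ref{pal}) hold, with $\kappa_{2,0}=N/2$
and $\kappa_{3,1}=(3N+1)/6$.

{\rm(b)} With $C^{(2)}_3=0$, the polynomials are
\begin{align*}
C^{(2)}_m&=-\frac N2\binom2m(-\beta_Nt)^m\,c^{(2)}_m(t),\\
C^{(3)}_m&=-\frac23\lambda_N\binom3m(-\beta_Nt)^m\,c^{(3)}_m(t)
+\frac{N-1}{N}\lambda_N\,C^{(2)}_m ,
\end{align*}
where $c^{(n)}_m(t)=\sum_{i=0}^{2N+1-m}c^{(n)}_{m;i}\,t^i$. For
$0\le i\le N-1$, and also for $i=N$ when $m=0$,
\begin{equation}\label{coef}
c^{(n)}_{m;i}=c^{(n)}_{m;2N+1-m-i}=[t^i]\;F_N^{n-2}\,U_{N+1}^{n-m}\,U_N^m .
\end{equation}

{\rm(c)} The two coefficients not covered by (\ref{coef}) are given, with
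$c^{(3)}_{3;-1}=0$, by
\begin{align}
c^{(2)}_{1;N}&=\lambda_N^2+c^{(2)}_{2;N-1}
=\lambda_N^2\Bigl(1+2N\sum_{i=0}^{N-1}\frac1{i+1/2}\Bigr),\label{mid2}\\
3c^{(3)}_{1;N}&=c^{(3)}_{0;N}+3c^{(3)}_{2;N-1}-c^{(3)}_{3;N-2}
-[t^N]\,F_N(U_{N+1}-U_N)^3 .\label{mid3}
\end{align}
\end{theorem}

Since $c^{(n)}_{m;0}=1$ and the two contributions to $[t^m]C^{(3)}_m$ cannot
have opposite signs, each $C^{(n)}_m$ with $m\le n$ starts exactly at $t^m$ and
has degree exactly $2N+1$.

We have corrected two misprints in \cite{amm}. The binomial coefficients are
printed there upside down. Also, the expression printed for $c^{(3)}_{1;N}$
equals $9/4$ at $N=1$, whereas the table in Appendix A of \cite{amm} gives
$15/8$. Formula (\ref{mid3}) replaces it. It gives $15/8$ and $1403/384$ for
$N=1,2$, in agreement with that table.

\section{The derivation of the factorization of $f^{(2)}_{N,N}(t)$}\label{two}

Expanding the denominator in (\ref{even}) and using (\ref{moments}), we have
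\begin{equation}\label{sum2}
\hat f^{(2)}=\iint\frac{(txy)^{N+1}}{(1-txy)^2}\,d\mu(x)\,d\nu(y)
=\sum_{j>N}(j-N)\,g_jh_j .
\end{equation}
This is the trace of the product of Hankel matrices that occurs in
\cite{wf,tw}. By (\ref{jh}) one part of the sum telescopes:
\begin{equation}\label{tele}
\sum_{j>N}j\,g_jh_j
=\frac12\sum_{j>N}\bigl(t^jg_{j-1}g_j-t^{j+1}g_jg_{j+1}\bigr)=M .
\end{equation}
For the other part we square $R=G-P$. Since $wG^2=1$,
\[
wR^2=1-2wGP+wP^2 .
\]
The series $wP^2$ starts at $z^{2N+1}$, so the constant terms give
\begin{equation}\label{square}
\sum_{j>N}g_jh_j=-[z^0]\,wGP=\tfrac12(\Psi_2-1).
\end{equation}
Therefore
\begin{equation}\label{f2}
\boxed{\ \hat f^{(2)}=\frac N2+M-\frac N2\,\Psi_2\ }
\end{equation}
By (\ref{wt}) this proves Theorem~\ref{main}(a) for $n=2$.

Equations (\ref{sum2}) and (\ref{tele}) also give the quadratic recursion of
\cite{amm},
\[
(N+1)f^{(2)}_{N,N}-Nf^{(2)}_{N+1,N+1}=M
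=\tfrac12t^{1/2}f^{(1)}_{N,N}f^{(1)}_{N+1,N+1}.
\]

\section{The derivation of the factorization of $f^{(3)}_{N,N}(t)$}\label{three}

Put $\eta_i=tx_iy/(1-tx_iy)=\sum_{k\ge1}(tx_iy)^k$, so that
\[
\eta_1-\eta_2=\frac{ty\,(x_1-x_2)}{(1-tx_1y)(1-tx_2y)} .
\]
Then (\ref{odd}) and (\ref{moments}) give
\begin{align*}
\hat f^{(3)}&=\frac12\iiint(tx_1x_2y)^N(\eta_1-\eta_2)^2\,
d\mu(x_1)\,d\mu(x_2)\,d\nu(y)\\
&=g_N\sum_{j>N}(j-N-1)\,g_jh_j-\sum_{i,j>N}g_i\,g_j\,h_{i+j-N}.
\end{align*}
The single sum is known from (\ref{tele}) and (\ref{square}). The double sum is
$-[z^N]\,wGP^2$, and to find it we cube $R=G-P$:
\[
wR^3=G-3P+3wGP^2-wP^3 .
\]
Neither $P$ nor $wP^3$ contains $z^N$. Hence $\Psi_3=g_N+3[z^N]\,wGP^2$, and
\begin{equation}\label{f3}
\boxed{\ \hat f^{(3)}=\frac{3N+1}{6}\,g_N
+g_N\Bigl(M-\frac{N+1}{2}\,\Psi_2\Bigr)+\frac13\,\Psi_3\ }
\end{equation}
Here $g_N=\hat f^{(1)}$ is the value of $\lambda_NX$, which has weight $0$. By
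(\ref{wt}) this proves Theorem~\ref{main}(a) for $n=3$.

\section{The Wronskian relation and the explicit coefficients}\label{wronsk}

Now $X,Z$ are indeterminates again. By (\ref{f2}) and (\ref{f3}), the
polynomials $c^{(n)}_m$ of Theorem~\ref{main}(b) are given by
$\sum_m\binom nm c^{(n)}_m(t)X^{n-m}(-Z)^m=D_n$, where
\begin{equation}\label{D}
D_2=\Psi_2-\frac{2M}{N},\qquad
D_3=\frac{3X}2\Bigl(\Psi_2-\frac MN\Bigr)-\frac{\Psi_3}{2\lambda_N}.
\end{equation}
These forms have weight $2N+1$, so $c^{(n)}_{m;i}=c^{(n)}_{m;2N+1-m-i}$ for all
$i$. It remains to compute them through order $t^N$. Put
\[
L=U_{N+1}X-U_NZ,
\]
and let $J_i$ be the ideal $(t^{i+1},\,t^iZ)$ of $\Q[X,Z][[t]]$. We note that
every solution of (\ref{rec}) satisfies $r_{-j}=t^jr_j$, because $t^{-j}r_{-j}$
is again a solution and agrees with $r_j$ at $j=0,1$.

\begin{lemma}
The difference $e_j=r_j-Lg_j$ lies in $J_{N-j}$ for $0\le j\le N$, and in $J_N$
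for $j\le0$.
\end{lemma}

\begin{proof}
The Taylor coefficients of $F_s$ are rational functions of $s$. So (\ref{rec}),
in the form $F_{s-1}=(1+t)F_s-\beta_stF_{s+1}$, holds for an indeterminate $s$.
Consider the Wronskian
\[
F_{-s-1}F_s-\beta_stF_{-s}F_{s+1}=F_{-s-1}F_s+F_{-s}F_{s-1}-(1+t)F_{-s}F_s .
\]
The left side is invariant under $s\to-s-1$, since $\beta_{-s-1}=\beta_s$, and
the right side under $s\to-s$. Its coefficients are thus periodic rational
functions of $s$, hence constants. As $s\to\infty$ each $F$ tends
coefficientwise to $(1-t)^{-1/2}$, so the Wronskian equals $1$.

Define $X_0=X$, $X_1=(1+t)X-Z$ and $X_{i+1}=(1+t)X_i-\beta_{s-i}tX_{i-1}$. For
$(X,Z)=(F_s,\beta_stF_{s+1})$ we get $X_i=F_{s-i}$. For
$(X,Z)=(F_{-s},F_{-s-1})$ we get $X_i=\beta_{s-1}\cdots\beta_{s-i}t^iF_{i-s}$.
These two initial vectors have determinant $1$, so in general
\[
X_i=(F_{-s-1}X-F_{-s}Z)\,F_{s-i}
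+(F_sZ-\beta_stF_{s+1}X)\,\beta_{s-1}\cdots\beta_{s-i}\,t^iF_{i-s}.
\]
Let $i\le N$ and reduce modulo $(t^{i+1},t^iZ)$. The second term drops out. The
first involves $F_{-s-1}$ only through order $t^N$, and $F_{-s}$ only through
order $t^{N-1}$. We may therefore set $s=N$ without meeting a pole. The two
truncations become $U_{N+1}$ and $U_N$, and $X_i$ becomes
$r_{N-i}/\lambda_{N-i}$. This proves the first claim. In particular $e_0$ and
$e_{-1}=te_1$ lie in $J_N$, and (\ref{rec}) gives the second.
\end{proof}

\subsection{Proof of part (b)}

By the Lemma, to compute $\Psi_n$ modulo $J_N$ we may replace $R$ by
\[
LG+E,\qquad E=\sum_{j=1}^Ne_jz^j-LP .
\]
We square and cube once more, all sums being $t$-adically convergent:
\begin{align*}
\Psi_2&\equiv L^2+[z^0]\,(2LwGE+wE^2),\\
\Psi_3&\equiv L^3g_N+3L^2e_N+[z^N]\,(3LwGE^2+wE^3).
\end{align*}
The coefficient of $z^j$ lies in $t^{-j}\Q[[t]]$ for $w$ and $G$, and in
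$t^{-j}J_N$ for $E$. Hence the last terms of these two lines lie in $J_N$ and
in $t^{-N}J_N^2\subset J_N$, respectively. So, modulo $J_N$,
\[
\Psi_2\equiv L^2,\qquad \Psi_3\equiv\lambda_N(3XL^2-2F_NL^3),\qquad M\equiv0 .
\]
Substituting in (\ref{D}) gives
\begin{equation}\label{cong}
D_n\equiv F_N^{n-2}L^n\pmod{J_N},
\end{equation}
which is (\ref{coef}).

\subsection{Proof of part (c)}

Take $(X,Z)=(U_N,U_{N+1})$. Then $L=0$, and the Lemma gives
$r_{N-i}=O(t^{\min(i,N)})$. Now $\Psi_n$ is the sum of the products
$r_{N-i_1}\cdots r_{N-i_n}$ with $i_k\ge0$ and $\sum i_k=2N-1$, $2N$ or $2N+1$,
multiplied by $-t$, $1+t$ or $-1$ respectively. Modulo $t^{N+1}$ a term
survives only if $\sum i_k\ge2N$ and just one $i_k$ is nonzero. Thus, by
(\ref{init}),
\[
\Psi_n\equiv n\,r_N^{n-1}(r_{-N}-r_{-N-1})
=n\,t^Nr_N^{n-1}(r_N-tr_{N+1})\equiv\frac{n\lambda_N^n\,t^N}{2N+1},
\qquad M\equiv\frac{N\lambda_N^2\,t^N}{2N+1}.
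\]
By (\ref{D}), both $D_2$ and $D_3$ are $O(t^{N+1})$ at this point.

By (\ref{cong}) the form $D_n-F_N^{n-2}L^n$ is divisible by $t^N$. Since
$U_N(0)=U_{N+1}(0)=1$, we have shown that its coefficient of $t^N$ vanishes at
$X=Z=1$. That is,
\[
\sum_{m=0}^n(-1)^m\binom nm c^{(n)}_{m;N}=[t^N]\,F_N^{n-2}(U_{N+1}-U_N)^n .
\]
As $c^{(n)}_{m;N}=c^{(n)}_{m;N+1-m}$, the case $n=3$ is (\ref{mid3}). The case
$n=2$ reads
\[
2c^{(2)}_{1;N}=[t^{N-1}]\,U_N^2+2[t^N]\,U_NU_{N+1}-[t^N]\,U_N^2 .
\]
By (\ref{U}) and $(j+1)\lambda_{j+1}=(j+\frac12)\lambda_j$, the three
coefficients on the right are $N\lambda_N^2$ times
\[
\sum_{i=0}^{N-1}\Bigl(\frac1{i+\frac12}+\frac1{N-i-\frac12}\Bigr),\qquad
\sum_{i=0}^{N-1}\Bigl(\frac1{i+\frac12}+\frac1{N-i}\Bigr),\qquad
\sum_{i=1}^{N-1}\Bigl(\frac1{i}+\frac1{N-i}\Bigr).
\]
This gives (\ref{mid2}) and completes the proof of Theorem~\ref{main}.\qed

\section{Extension to $f^{(n)}_{N,N}(t)$ with $n\ge4$}\label{all}

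For general $n$ we exponentiate the splitting $G=R+P$.

\begin{theorem}\label{general}
Equations (\ref{form}) and (\ref{pal}) hold for all $n,N\ge1$, with
$\kappa_{n,q}=-[\theta^n]\cos^N\!\theta\,\sin^q\theta$.
\end{theorem}

The parameter $\sin\theta$ and the factor $\cos^N\theta$ already appear, for
small $N$, in the theta function formulas of \cite{mg}. The determinant below
is that of \cite{wf,tw}, and we expand it as in \cite{tw}. The trace
(\ref{ell}) is the one used by Basor and Ehrhardt \cite{be}, who also reduce a
block Toeplitz problem to a symbol whose Laurent series terminates, a case due
to Widom \cite{widom}. Factoring a matrix exponential by splitting a scalar in
the exponent is the device of Khrapkov and Daniele \cite{kd}.

\subsection{Toeplitz operators}

Fix $t<\rho<1$. For a scalar or matrix function $\phi=\sum\phi_kz^k$ analytic
near $|z|=\rho$, let $T(\phi)=(\phi_{i-j})_{i,j\ge0}$ act on $\ell^2$ with
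weights $\rho^{2i}$. Matrix multiplication gives
\begin{equation}\label{toep}
\bigl(T(\phi\psi)-T(\phi)T(\psi)\bigr)_{ij}=\sum_{k\ge1}\phi_{i+k}\psi_{-k-j}.
\end{equation}
This operator is of trace class, and it is zero if $\psi$ has no negative
powers of $z$. If $\phi\psi=\psi\phi$, then (\ref{toep}) gives
$\tr[T(\phi),T(\psi)]=[z^0]\tr(\phi\,z\psi')$.

Let $u=z^{-N}G$ and $v=1/u=z^NwG$, and put $K=T(u)T(v)-1$ and
$\tilde K=T(v)T(u)-1$. Then $\tr K-\tr\tilde K=[z^0]\,zv'/v=N$. By cyclicity
$\tr K^p(1+K)=\tr\tilde K^p(1+\tilde K)$ for $p\ge1$. Hence
\begin{equation}\label{index}
\tr\tilde K^p=\tr K^p+(-1)^pN\qquad(p\ge1).
\end{equation}

For small $\theta$ put $\xi=\sin\theta$, $\tau=\sum_n\xi^{2n}\hat f^{(2n)}$ and
$\sigma=\sum_n\xi^{2n+1}\hat f^{(2n+1)}$. We claim that
\begin{equation}\label{fred}
\tau=\det(1+\xi^2K),\qquad
\sigma/\tau=\xi\,\bigl((1+\xi^2K)^{-1}T(u)\bigr)_{00}.
\end{equation}
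By (\ref{toep}), $K_{ij}=\sum_{k>N}g_{i+k}h_{j+k}$. Add
$\epsilon\xi\,T(u)_{i0}=\epsilon\xi g_{N+i}$ to each entry $(i,0)$ of $\xi^2K$.
By (\ref{moments}) the resulting matrix has entries $\int x^i(ty)^jd\omega$,
where
\[
d\omega=\xi^2\frac{(txy)^{N+1}}{1-txy}\,d\mu(x)\,d\nu(y)
+\epsilon\,\xi\,x^Nd\mu(x)\,\delta_0(dy).
\]
Since $\det(1+AB)=\det(1+BA)$, its Fredholm determinant is
\[
\sum_{p\ge0}\frac1{p!}\int\mathcal D\prod_{i=1}^pd\omega(x_i,y_i),\qquad
\mathcal D=\det\Bigl(\frac1{1-tx_iy_j}\Bigr)
=\frac{t^{p(p-1)/2}\Delta(x)\Delta(y)}{\prod_{i,j}(1-tx_iy_j)} .
\]
Terms in which two of the $y_j$ are $0$ vanish. If no $y_j$ is $0$,
antisymmetrizing in the $x_i$ replaces $\prod_i(1-tx_iy_i)^{-1}$ by
$\mathcal D/p!$. If $y_j=0$, it replaces
$\prod_{i\ne j}tx_iy_i/(1-tx_iy_i)$ by $\mathcal D/p!$, as one sees by
subtracting column $j$ of $\mathcal D$ from the others. By (\ref{even}) and
(\ref{odd}) the Fredholm determinant is therefore $\tau+\epsilon\sigma$. The
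perturbation has rank one, so (\ref{fred}) follows.

\subsection{Proof of Theorem \ref{general}}

For $Q=G$ or $Q=R$ define
\begin{equation}\label{ell}
\Lambda=\begin{pmatrix}0&z^{-N}\\-z^Nw&0\end{pmatrix},\qquad
T_Q=T(e^{\theta\Lambda Q}),\qquad
\ell_Q=\tr\bigl(T_Q^{-1}\partial_\theta T_Q-T(\Lambda Q)\bigr).
\end{equation}
The trace exists because $\partial_\theta T_Q-T_QT(\Lambda Q)$ is of the form
(\ref{toep}).

First take $Q=G$. Since $(\Lambda G)^2=-1$, we have $T_G=\cos\theta+\xi S$ with
$S=T(\Lambda G)$. Also $S^2=-1-\mathcal K$ with
$\mathcal K=\mathrm{diag}(K,\tilde K)$. So
\[
T_G^{-1}=(1+\xi^2\mathcal K)^{-1}(\cos\theta-\xi S),\qquad
\ell_G=\xi\tr T_G^{-1}\mathcal K
=\xi\cos\theta\,\tr\mathcal K(1+\xi^2\mathcal K)^{-1}.
\]
By (\ref{index}) and (\ref{fred}),
\begin{equation}\label{tausigma}
\ell_G=\partial_\theta\log(\tau\cos^N\theta),\qquad
-\sigma/\tau=\text{upper right entry of the block }(T_G^{-1})_{00}.
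\end{equation}

Next we show that $G$ may be replaced by $R$ in (\ref{tausigma}). The matrix
$\Lambda P$ commutes with $\Lambda R$ and contains only positive powers of $z$.
Hence $T_G=T_RV$, where $V=e^{\theta T(\Lambda P)}$ is block lower triangular
with identity blocks on the diagonal. It follows that
$(T_G^{-1})_{00}=(T_R^{-1})_{00}$, and that
\begin{align*}
\ell_G-\ell_R&=\tr\bigl(V^{-1}T(\Lambda R)V-T(\Lambda R)\bigr)\\
&=\theta\tr[T(\Lambda R),T(\Lambda P)]
=-\theta\,[z^0]\,R\,z(2wP'+w'P).
\end{align*}
The second equality is checked by differentiating in $\theta$, and the third
uses $\tr\Lambda^2=-2w$. By (\ref{rec}),
\[
z(2wP'+w'P)=(2N+1)(g_Nz^{N+1}-tg_{N+1}z^N).
\]
Since $g_Ng_{-N-1}=tg_{N+1}g_{-N}$, we obtain $\ell_G=\ell_R$.

Finally write $\Lambda R=\sum_{k\le2N+1}\phi_kz^k$ and expand in $\theta$. The
coefficient of $\theta^n$ in $\log(\tau\cos^N\theta)$ is a rational linear
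combination of the traces of the products $\phi_{k_1}\cdots\phi_{k_n}$ with
$\sum k_i=0$. In $\sigma/\tau$ it is such a combination of their upper right
entries. These sums are finite: the $k_i$ are bounded above, so by (\ref{toep})
the operator under the trace in $\ell_R$ has finitely many nonzero rows at each
order.

The matrix $\phi_k$ is off-diagonal. By Sec.~\ref{weights}, its upper and lower
entries are linear forms of weights $-k$ and $2N+1-k$. So the traces vanish for
odd $n$, the upper right entries vanish for even $n$, and the remaining ones
are forms of degree $n$ and weight $\lfloor n/2\rfloor(2N+1)$. Exponentiating
the even series and multiplying by $1+\sigma/\tau$, we find that
\[
[\theta^n]\,\cos^N\!\theta\,\sum_{q\ge0}\hat f^{(q)}\sin^q\theta
\]
is also a form of degree $n$ and weight $\lfloor n/2\rfloor(2N+1)$. This is
Theorem~\ref{general}.\qed

\medskip
For $n=4$ and $N=1,2,3$ the pairs $(\kappa_{4,0},\kappa_{4,2})$ are
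$(-\frac1{24},\frac56)$, $(-\frac13,\frac43)$ and $(-\frac78,\frac{11}6)$, as
in the tables of \cite{amm}.\footnote{The values of $\kappa_{5,1}$ printed there
differ from ours. For $N=1,2$, setting $t=0$ in the printed formulas forces our
values $-2/15$ and $-61/120$.}

\section{Conclusions}\label{concl}

The form factors are infinite sums built from the tail $P$ of the algebraic
function $G$. The relation $wG^2=1$ exchanges the tail for its complement $R$,
and the corresponding sums in $R$ are finite. For $n=2,3$ the exchange is the
binomial theorem, and it yields the whole of Theorem~\ref{main}. For $n\ge4$ it
yields the factorization, the constants, the palindromic property and hence the
bound $\deg C^{(n)}_m\le\lfloor n/2\rfloor(2N+1)$. We have not shown that this
bound is attained for $n\ge4$, and we have not examined the explicit
expressions for $C^{(4)}_m$ conjectured in \cite{amm}.

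\appendix
\section{The case $N=1$}

Here $\beta_1=9/8$, $M=tXZ/12$ and
\[
r_1=\tfrac12X,\qquad r_0=(1+t)X-Z,\qquad r_{-1}=\tfrac12tX,\qquad
r_{-2}=\tfrac13tZ .
\]
Equations (\ref{defs}) and (\ref{D}) give $D_2=(1+t)r_0^2-\frac32tXr_0$ and
$D_3=r_0^3-\frac38tX^2r_0$. Thus
\begin{align*}
c^{(2)}_0&=(1+t)(1+\tfrac12t+t^2),& c^{(2)}_1&=1+\tfrac54t+t^2,&
c^{(2)}_2&=1+t,\\
c^{(3)}_0&=(1+t)(1+\tfrac{13}8t+t^2),& c^{(3)}_1&=1+\tfrac{15}8t+t^2,&
c^{(3)}_2&=1+t,\qquad c^{(3)}_3=1,
\end{align*}
in agreement with the expressions for $f^{(2)}_{1,1}$ and $f^{(3)}_{1,1}$
tabulated in \cite{amm}.

\end{document}
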